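\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rs}{\mathord{\restriction}}
\numberwithin{equation}{section}
\title[Pointwise quotients and the continuum hypothesis]
{Separable quotients of pointwise function spaces\protect\\and the continuum hypothesis}
\author{Claude}
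\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom

\begin{abstract}
Kania and K\k{a}kol used Jensen's diamond to obtain an infinite compact space $K$ for which $C_p(K)$ has no infinite-dimensional Hausdorff separable linear quotient. We give a short proof of their theorem that needs only the continuum hypothesis. As in their result, $K$ is a separable crowded zero-dimensional Efimov space of weight $\aleph_1$ and cardinality $2^{\aleph_1}$. In addition, $C(K)$ is a Grothendieck space. The induction preserves a single condition on majorants of step functions. This condition involves no measures and passes to limit stages automatically.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an infinite compact space, and write $C_p(K)$ for the space of continuous real functions on $K$ with the pointwise topology. The separable quotient problem for these spaces, posed by K\k{a}kol and \'Sliwa \cite{KS2018}, asks whether $C_p(K)$ must have an infinite-dimensional separable quotient. The version for metrisable quotients appears in \cite{BKS2018}. Kania and K\k{a}kol \cite[Theorem~A]{KK} answered both questions negatively under $\diamondsuit_{\omega_1}$. We prove their theorem by a simpler argument and from the continuum hypothesis (CH), which diamond implies.

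Throughout, compact spaces are Hausdorff, scalars are real, and quotients are given the quotient topology. A space without isolated points is \emph{crowded}. An infinite compact space is \emph{Efimov} if it has no nontrivial convergent sequence and no subspace homeomorphic to $\beta\N$. A Banach space is \emph{Grothendieck} if weak-star null sequences in its dual are weakly null.

\begin{theoremA}
Under \textup{CH} there is a compact zero-dimensional space $K$ with the following properties.
\begin{enumerate}
\item Every Hausdorff linear quotient of $C_p(K)$ that is separable or metrisable is finite dimensional.
\item $K$ is a separable crowded Efimov space of weight $\aleph_1$ and cardinality $2^{\aleph_1}$.
\item $C(K)$ is a Grothendieck space.
\end{enumerate}
\end{theoremA}

Parts (1) and (2) are the conclusion of \cite[Theorem~A]{KK}. That paper leaves open whether CH suffices, and whether its example satisfies (3). Some additional axiom is necessary, since there is no example of weight below the covering number of the null ideal \cite[Theorem~C]{KK}.

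We derive Theorem~A from one statement about measures. Call a sequence $(\mu_k)$ of signed Radon measures \emph{separated} if $\|\mu_k\|=1$ for all $k$ and the compact sets $\supp\mu_k^+$, $\supp\mu_k^-$ $(k\in\N)$ are all pairwise disjoint. Here $\mu^+$ and $\mu^-$ are the Jordan parts of $\mu$. For example, finitely supported measures of norm one with pairwise disjoint supports form a separated sequence. A compact space $X$ has \emph{property $(*)$} if, for every separated sequence $(\mu_k)$ on $X$ and every countable $D\subseteq C(X)$, the family
\begin{equation}\label{eq:family}
D\cup\{f\in C(X):\lim_k\mu_k(f)\text{ exists}\}
\end{equation}
fails to separate the points of $X$.

\begin{theoremB}
Under \textup{CH} there is a closed set $X\subseteq2^{\omega_1}$ that projects onto $2^\omega$ and has property $(*)$.
\end{theoremB}

\subsection*{The construction and the r\^ole of CH}
The space $X$ is the limit of an inverse system $(X_\alpha)$. At stage $\alpha$ we fix disjoint closed sets $E_n^+,E_n^-\subseteq X_\alpha$ and make a promise about all later step functions. In particular, for infinitely many $n$, such a function will agree on $E_n^+$ with a majorant and on $E_n^-$ with a minorant, both taken from a prescribed finite set of functions on $X_\alpha$. A step function depends on finitely many coordinates, so nothing has to be done at limit stages. At a successor stage we start from $X_\alpha\times\{0,1\}$ and, over suitable sets of small measure, retain only the points where a given function is largest.

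When $E_n^\pm$ carry the Jordan parts of a suitable subsequence of $(\mu_k)$, the promise shows that the oscillation of the sequence $(\mu_k(f))$ dominates the average oscillation of $f$ on the fibres over $X_\alpha$. This inequality gives $(*)$. Under CH we can list in advance only the projections of $(\mu_k)$ to earlier stages. Each sequence is therefore treated twice, and the first promise supplies the information needed to make the second.

\subsection*{Relation to earlier constructions}
The closest work is \cite{KK}. From it we take the plan of doubling a set of positive measure for a limit of the Jordan parts, the compactness argument on pairs of points in the proof of Theorem~B, and the choice of disjointly supported measures in Section~\ref{sec:finish}. The difference lies in what is preserved. The proof in \cite{KK} transports limit measures and almost decreasing index sets through the system, one for each clopen set at each predicted stage, and identifies the limits by Borel sections. Our promise replaces all these data and treats new and old sequences alike. We also dispense with the diamond coding, the reduction of separable quotients to metrisable ones, and the proof that the bonding maps are irreducible. No result of \cite{KK} is used in our proofs.

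Inverse systems in which the closure of a countable set is made to contain whole fibres go back to Fedorchuk \cite{Fedorchuk}, and doubling closed sets of positive measure under CH is familiar from Kunen \cite{Kunen}. Talagrand \cite{Talagrand} obtained under CH an Efimov space $K$ with $C(K)$ Grothendieck. The device behind our first promise is his: one stops the fibres over a subsequence of given disjoint sets from splitting, and then treats the measures at a later stage. See condition~(E) in the account of his construction in \cite{KKT}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:system} constructs $X$. Theorem~B is proved in Section~\ref{sec:osc}. Section~\ref{sec:finish} proves parts (1) and (2) of Theorem~A, and Section~\ref{sec:groth} proves part (3).

\section{Notation and preliminary facts}\label{sec:prelim}

We put $\N=\{0,1,2,\ldots\}$. Measures are finite signed Radon measures, and $\mu(f)=\int f\,d\mu$. The support of the zero measure is empty. A formula containing $\pm$ stands for two formulae, one for each sign.

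For a compact zero-dimensional space $Y$, let $S(Y)$ be the set of continuous functions on $Y$ that take finitely many values, all rational. This set is uniformly dense in $C(Y)$, and it is countable when $Y$ is metrisable. If $Y'\subseteq Y$ is closed, every member of $S(Y')$ extends to a member of $S(Y)$. If $Y$ is a closed subset of a cube $2^\beta=\{0,1\}^\beta$, each member of $S(Y)$ depends on finitely many coordinates. Hence each member of $C(Y)$ depends on countably many.

We shall define closed sets $X_\alpha\subseteq2^\alpha$ for $\omega\leqslant\alpha\leqslant\omega_1$, starting with $X_\omega=2^\omega$. The set $X_{\alpha+1}\subseteq X_\alpha\times\{0,1\}$ will project onto $X_\alpha$. At a limit ordinal $\rho>\omega$ we put
\[
X_\rho=\{x\in2^\rho:x\rs\alpha\in X_\alpha\text{ for all }\omega\leqslant\alpha<\rho\}.
\]
By compactness, restriction maps $X_\beta$ onto $X_\alpha$ whenever $\alpha\leqslant\beta$. We use this map to regard functions on $X_\alpha$ as functions on $X_\beta$, and to identify subsets of $X_\alpha$ with their preimages in $X_\beta$. Writing $S_\alpha=S(X_\alpha)$, we then have
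\begin{equation}\label{eq:union}
S_\rho=\bigcup_{\omega\leqslant\alpha<\rho}S_\alpha
\qquad\text{for every limit ordinal }\rho\in(\omega,\omega_1].
\end{equation}
As soon as $X_\alpha$ is defined and $\alpha<\omega_1$, we fix finite sets $S_{\alpha,0}\subseteq S_{\alpha,1}\subseteq\cdots$ with union $S_\alpha$.

\section{Promises and the inverse system}\label{sec:system}

\subsection{The preserved condition}

\begin{definition}
A \emph{promise} made at stage $\alpha<\omega_1$ is a family of pairwise disjoint closed sets $E_n^+,E_n^-\subseteq X_\alpha$ $(n\in\N)$, which may be empty. It is \emph{kept} at stage $\beta\geqslant\alpha$ if, for every pair $g_+,g_-\in S_\beta$, there are infinitely many $n$ for which some $u_+,u_-\in S_{\alpha,n}$ satisfy
\begin{equation}\label{eq:promise}
g_\pm\leqslant u_\pm\ \text{ on }X_\beta,
\qquad g_\pm=u_\pm\ \text{ on }E_n^\pm.
\end{equation}
\end{definition}

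A promise is kept at the stage where it is made, since we may take $u_\pm=g_\pm$. By \eqref{eq:union}, a promise that is kept at all stages from $\alpha$ up to a limit ordinal $\rho>\alpha$ is also kept at $\rho$. Only successor stages require an argument.

\subsection{The successor step}

\begin{lemma}\label{lem:successor}
Let $\beta<\omega_1$ and let $\lambda$ be a probability on $X_\beta$. Suppose that a nonempty countable family of promises is kept at stage $\beta$. There is a closed set $X_{\beta+1}\subseteq X_\beta\times\{0,1\}$, projecting onto $X_\beta$, such that these promises are kept at stage $\beta+1$ and the closed set of points with two preimages has $\lambda$-measure at least $1/2$.
\end{lemma}
\begin{proof}
For $T\subseteq X_\beta\times\{0,1\}$, put $F(T)=\{x:(x,0),(x,1)\in T\}$. Call $T$ \emph{large} if it is clopen, projects onto $X_\beta$, and satisfies $\lambda(F(T))>1/2$. List all triples consisting of one of the promises and two functions $g_+,g_-\in S(X_\beta\times\{0,1\})$ in a sequence in which each triple occurs infinitely often. We construct large sets $T_0\supseteq T_1\supseteq\cdots$, starting with $T_0=X_\beta\times\{0,1\}$.

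Given $T_m$, consider the $m$th triple, whose promise $(E_n^\pm)$ was made at a stage $\alpha$. Since $T_m$ is clopen, the functions
\[
h_\pm(x)=\max\{g_\pm(x,e):(x,e)\in T_m\}
\]
belong to $S_\beta$. Disjointness gives $\lambda(E_n^+\cup E_n^-)\to0$. As the promise is kept at $\beta$, we can choose $n\geqslant m$ and $u_\pm\in S_{\alpha,n}$ such that \eqref{eq:promise} holds for $h_\pm$ and
\[
\lambda(E_n^+\cup E_n^-)<\lambda(F(T_m))-1/2.
\]
By regularity, there are disjoint clopen sets $W_\pm\supseteq E_n^\pm$ in $X_\beta$ whose union satisfies the same inequality. Obtain $T_{m+1}$ from $T_m$ by deleting, for each sign, the points $(x,e)$ with $x\in W_\pm$ and $g_\pm(x,e)<h_\pm(x)$.

The set $T_{m+1}$ is clopen. It projects onto $X_\beta$, because each $x$ lies in at most one of $W_+,W_-$ and a point attaining the relevant maximum survives. Also $F(T_{m+1})\supseteq F(T_m)\setminus(W_+\cup W_-)$, so $T_{m+1}$ is large. For $(x,e)\in T_{m+1}$ we have
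\begin{equation}\label{eq:step}
g_\pm(x,e)\leqslant h_\pm(x)\leqslant u_\pm(x),
\qquad\text{with equality throughout if }x\in E_n^\pm.
\end{equation}

Put $X_{\beta+1}=\bigcap_mT_m$. This set projects onto $X_\beta$, and $F(X_{\beta+1})=\bigcap_mF(T_m)$ has measure at least $1/2$. Any two members of $S_{\beta+1}$ extend to members of $S(X_\beta\times\{0,1\})$. Together with any given promise, the extensions are treated at arbitrarily large steps $m$. Thus \eqref{eq:step} gives \eqref{eq:promise} for arbitrarily large $n$.
\end{proof}

\subsection{The recursion}\label{subsec:recursion}

Assume CH. There are then $\aleph_1$ separated sequences on the metrisable cubes $2^\theta$, $\omega\leqslant\theta<\omega_1$. Assign to each $\alpha\in[\omega,\omega_1)$ a separated sequence on some $2^\theta$ with $\omega\leqslant\theta\leqslant\alpha$, in such a way that each of these $\aleph_1$ sequences is assigned to at least one ordinal.

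Suppose that $X_\alpha$ has been defined and that all earlier promises are kept at $\alpha$. Let $(\sigma_k)$ be the sequence assigned to $\alpha$, and let $2^\theta$ be its cube. A \emph{lift} of $\sigma_k^\pm$ is a positive measure on $X_\alpha$ whose push-forward to $2^\theta$ is $\sigma_k^\pm$. Call a subsequence $(\sigma_{k_n})$ \emph{stable at $\alpha$} if there are positive measures $\lambda_+,\lambda_-$ on $X_\alpha$, whose sum is a probability, such that for every $n$,
\begin{equation}\label{eq:stable}
|\nu(u)-\lambda_\pm(u)|\leqslant2^{-n}
\qquad\text{whenever }u\in S_{\alpha,n}\text{ and }\nu\text{ is a lift of }\sigma_{k_n}^\pm.
\end{equation}
If a stable subsequence exists, choose one together with its measures $\lambda_\pm$, and put $\lambda_\alpha=\lambda_++\lambda_-$. Otherwise put $k_n=n$ and let $\lambda_\alpha$ be any probability on $X_\alpha$. In both cases make the promise
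\begin{equation}\label{eq:sets}
E_n^\pm=\{x\in X_\alpha:x\rs\theta\in\supp\sigma_{k_n}^\pm\}.
\end{equation}
Now apply Lemma~\ref{lem:successor} to $\lambda_\alpha$ and the countably many promises made so far. This defines $X_{\alpha+1}$. Let $F_\alpha\subseteq X_\alpha$ be the set of points with two preimages, so that $\lambda_\alpha(F_\alpha)\geqslant1/2$.

Finally, put $X=X_{\omega_1}$. Every promise is kept at every later stage, including $\omega_1$.

\section{From promises to the oscillation inequality}\label{sec:osc}

Fix a separated sequence $(\mu_k)$ on $X$. Let $\mu_{k,\gamma}$ be the push-forward of $\mu_k$ to $X_\gamma\subseteq2^\gamma$. Any two of the sets $\supp\mu_k^\pm$ are separated by a clopen set, which depends on finitely many coordinates. Hence, for all sufficiently large $\gamma<\omega_1$, these countably many sets have pairwise disjoint projections to $2^\gamma$. For such $\gamma$, the sequence $(\mu_{k,\gamma})_k$ is separated, and its Jordan parts $\mu_{k,\gamma}^\pm$ are the push-forwards of $\mu_k^\pm$. We call these ordinals \emph{late}.

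The first lemma shows that a stable subsequence is available when $(\mu_k)$ is treated for the second time.

\begin{lemma}\label{lem:stable}
Let $\theta$ be late. Let $(\mu_{k,\theta})_k$ be assigned to $\gamma\geqslant\theta$, and let $(\mu_{k,\gamma})_k$ be assigned to $\alpha\geqslant\gamma$. Then $(\mu_{k,\gamma})_k$ has a subsequence that is stable at $\alpha$.
\end{lemma}
\begin{proof}
Fix $n$. Choose $g\in S_\alpha$ taking distinct values on the cells of the finite partition generated by $S_{\alpha,n}$. Each $u\in S_{\alpha,n}$ is then of the form $\varphi\circ g$ with $\varphi:\Q\to\Q$. Apply the promise made at $\gamma$ to the pair $(g,g)$. For infinitely many $k$, the function $g$ agrees with a member of $S_\gamma$ on each of the two sets
\[
H_k^\pm=\{x\in X_\alpha:x\rs\theta\in\supp\mu_{k,\theta}^\pm\}.
\]
The same is then true of every $u\in S_{\alpha,n}$. All lifts of $\mu_{k,\gamma}^\pm$ to $X_\alpha$ are concentrated on $H_k^\pm$, and they all give the same integral to a member of $S_\gamma$. One of these lifts is $\mu_{k,\alpha}^\pm$. For infinitely many $k$ we therefore have
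\begin{equation}\label{eq:agree}
\nu(u)=\mu_{k,\alpha}^\pm(u)
\qquad\text{whenever }u\in S_{\alpha,n}\text{ and }\nu\text{ is a lift of }\mu_{k,\gamma}^\pm.
\end{equation}

Choose $k_0<k_1<\cdots$ so that \eqref{eq:agree} holds for each pair $(n,k_n)$. This property passes to subsequences, since the sets $S_{\alpha,n}$ increase. As $X_\alpha$ is metrisable, we may assume that $\mu_{k_n,\alpha}^\pm\to\lambda_\pm$ weak-star. The limits are positive, and their sum is a probability. After passing to a further subsequence, $|\mu_{k_n,\alpha}^\pm(u)-\lambda_\pm(u)|\leqslant2^{-n}$ for $u\in S_{\alpha,n}$. This gives \eqref{eq:stable}.
\end{proof}

Let $\alpha$ be as in Lemma~\ref{lem:stable}. For $f\in C(X)$ and $x\in X_\alpha$, write $\overline f(x)$ and $\underline f(x)$ for the maximum and the minimum of $f$ on the fibre over $x$. These functions are bounded and semicontinuous, hence Borel.

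\begin{lemma}\label{lem:osc}
For every $f\in C(X)$,
\[
\int_{X_\alpha}(\overline f-\underline f)\,d\lambda_\alpha
\leqslant\limsup_k\mu_k(f)-\liminf_k\mu_k(f).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stable}, a stable subsequence was chosen at stage $\alpha$. Let $k_n$, $\lambda_\pm$ and $E_n^\pm$ be the objects chosen there. We first show that
\begin{equation}\label{eq:half}
\limsup_k\mu_k(f)\geqslant\lambda_+(\overline f)-\lambda_-(\underline f).
\end{equation}
Both sides are $1$-Lipschitz in $f$ for the supremum norm, so we may assume that $f\in S_{\omega_1}$. Apply the promise made at $\alpha$ to the pair $(f,-f)$. For infinitely many $n$ it gives $u_\pm\in S_{\alpha,n}$ with
\[
u_+\geqslant\overline f,\qquad u_-\geqslant-\underline f,\qquad
u_\pm=\pm f\ \text{ on }E_n^\pm.
\]
By \eqref{eq:sets}, the measure $\mu_{k_n}^\pm$ is concentrated on $E_n^\pm$. Its push-forward to $X_\alpha$ is one of the lifts in \eqref{eq:stable}. Thus
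\[
\begin{split}
\mu_{k_n}(f)=\mu_{k_n}^+(u_+)+\mu_{k_n}^-(u_-)
&\geqslant\lambda_+(u_+)+\lambda_-(u_-)-2^{1-n}\\
&\geqslant\lambda_+(\overline f)-\lambda_-(\underline f)-2^{1-n},
\end{split}
\]
which proves \eqref{eq:half}. Applied to $-f$, that inequality reads
$-\liminf_k\mu_k(f)\geqslant\lambda_-(\overline f)-\lambda_+(\underline f)$.
Adding the two inequalities completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $(\mu_k)$ be separated and let $D\subseteq C(X)$ be countable. Choose a late $\theta$ such that all members of $D$ depend only on coordinates below $\theta$, and take $\gamma$ and $\alpha$ as in Lemma~\ref{lem:stable}. The set
\[
R=\{(y,z)\in X^2:y\rs\alpha=z\rs\alpha,\ y(\alpha)=0,\ z(\alpha)=1\}
\]
is compact and consists of pairs of distinct points. No member of $D$ separates such a pair.

Suppose that the family \eqref{eq:family} separates the points of $X$. By compactness of $R$, there are $f_1,\ldots,f_r\in C(X)$ such that each sequence $(\mu_k(f_j))_k$ converges and every pair in $R$ is separated by some $f_j$. The fibre over each point of $F_\alpha$ contains a pair from $R$. Hence the nonnegative function $\sum_j(\overline{f_j}-\underline{f_j})$ is strictly positive on $F_\alpha$. Its $\lambda_\alpha$-integral is zero by Lemma~\ref{lem:osc}, which contradicts $\lambda_\alpha(F_\alpha)\geqslant1/2$.
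\end{proof}

\section{Proof of Theorem A}\label{sec:finish}

The topological properties will come from passing to a subspace of $X$. The next lemma permits this.

\begin{lemma}\label{lem:hereditary}
Property $(*)$ is inherited by closed subspaces.
\end{lemma}
\begin{proof}
Let $Y$ have $(*)$, let $L\subseteq Y$ be closed, and let a separated sequence $(\mu_k)$ on $L$ and a countable $D\subseteq C(L)$ be given. Regard the $\mu_k$ as measures on $Y$, and extend the members of $D$ continuously to $Y$. The resulting family \eqref{eq:family} on $Y$ fails to separate some points $y\neq z$. It contains every continuous function vanishing on $L$, so $y,z\in L$ by Urysohn's lemma. By Tietze's theorem, it also contains an extension of every member of the corresponding family on $L$. The latter family therefore does not separate $y$ from $z$.
\end{proof}

By compactness and Zorn's lemma, there is a minimal closed set $K\subseteq X$ that projects onto $2^\omega$. It is an infinite compact zero-dimensional space, and it has property $(*)$.

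\begin{proof}[Proof of part \textup{(1)}]
Suppose that $C_p(K)/Z$ is Hausdorff, separable and infinite dimensional. Its continuous dual is the space $A$ of finitely supported measures annihilating $Z$, and $A$ is infinite dimensional by the Hahn--Banach theorem. Vanishing at finitely many given points imposes finitely many linear conditions on a measure. We can therefore choose successively $\mu_k\in A$ of norm one with pairwise disjoint supports.

Let $D\subseteq C(K)$ be a countable set with dense image in the quotient. Since $\mu_k(f)=0$ for $f\in Z$, property $(*)$ gives $y\neq z$ such that $\delta_y-\delta_z$ annihilates $Z\cup D$. This measure induces a continuous functional on $C_p(K)/Z$ that vanishes on a dense set. Thus $\delta_y-\delta_z=0$, a contradiction.

Finally, $C_p(K)$ satisfies the countable chain condition, being dense in $\R^K$. So do its continuous images, and hence each metrisable quotient is separable.
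\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Choose a point of $K$ over each member of a countable dense subset of $2^\omega$. The closure of the chosen points projects onto $2^\omega$, so it equals $K$. Thus $K$ is separable. If $y$ were isolated in $K$, the projection of $K\setminus\{y\}$ would be closed and would omit at most one point of $2^\omega$. It would then be all of $2^\omega$, contrary to minimality. Thus $K$ is crowded.

If distinct points $y_k$ converged in $K$, the separated sequence $(\delta_{y_k})$ would converge on all of $C(K)$, contrary to $(*)$. So $K$ has no nontrivial convergent sequence. As $K$ is crowded, none of its points has a countable local base, and its weight is at least $\aleph_1$. The \v Cech--Posp\'\i\v sil theorem \cite[3.12.11(a)]{Engelking} states that a nonempty compact space in which every point has character at least $\kappa\geqslant\aleph_0$ has at least $2^\kappa$ points. Hence $|K|\geqslant2^{\aleph_1}$. The reverse bounds for weight and cardinality follow from $K\subseteq2^{\omega_1}$.

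By Lemma~\ref{lem:hereditary}, it remains to check that $\beta\N$ fails $(*)$. We use averages over finite blocks, in the spirit of \cite{KS2018}. Put $\mu_k=\frac13(\delta_{3k}+\delta_{3k+1}+\delta_{3k+2})$, and let $p\neq q$ be ultrafilters on $\N$. Some residue class modulo $3$ belongs to neither of them. Choose $B\in p\setminus q$ contained in a single residue class. Let $B'$ be the translate of $B$ that lies in the omitted class and meets the same blocks $\{3k,3k+1,3k+2\}$. The continuous extension of $\one_B-\one_{B'}$ is annihilated by every $\mu_k$, and takes the value $1$ at $p$ and $0$ at $q$. Thus \eqref{eq:family} separates the points of $\beta\N$, even with $D=\varnothing$.
\end{proof}

\section{The Grothendieck property}\label{sec:groth}

Since $(*)$ covers arbitrary Radon measures, it also gives part (3) of Theorem~A. We use the Kadec--Pe{\l}czy\'nski--Rosenthal splitting lemma \cite[Section~5.2]{AK} in the following form. If $\nu$ is a probability, every bounded sequence in $L_1(\nu)$ has a subsequence that is the sum of a weakly convergent sequence and a sequence of functions carried by pairwise disjoint measurable sets.

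\begin{proposition}
If a compact space $Y$ has property $(*)$, then $C(Y)$ is a Grothendieck space.
\end{proposition}
\begin{proof}
It suffices to show that every weak-star null sequence $(\nu_k)$ of measures has a weakly convergent subsequence. The sequence is bounded and lies in $L_1(\nu)$ for some Radon probability $\nu$. Passing to a subsequence, write $\nu_k=\nu_k'+\nu_k''$, where $(\nu_k')$ converges weakly, the $\nu_k''$ are concentrated on pairwise disjoint Borel sets, and $\|\nu_k''\|\to c$. Then $(\nu_k'')$ converges weak-star.

Suppose that $c>0$. The Jordan parts of all the $\nu_k''$ are concentrated on pairwise disjoint Borel sets. Discard finitely many terms, restrict these parts to compact subsets of almost full measure, and normalise. This gives a separated sequence $(\mu_k)$ with $\|\mu_k-\nu_k''/c\|\to0$. It converges on all of $C(Y)$, contrary to $(*)$. Hence $c=0$, and the chosen subsequence of $(\nu_k)$ converges weakly.
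\end{proof}

\end{document}
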